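\documentclass[journal, twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}_L}

\begin{document}

\title{Linear periodic controllers for Lur'e systems: the Aizerman and Kalman conjectures hold for synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a continuous-time Lur'e system can be absolutely stabilized by output feedback, assuming that the control reaches the nonlinearity and that the measurement sees it. One finite-dimensional linear periodic controller exponentially stabilizes a whole compact, scale-invariant class of Lipschitz nonlinearities if and only if each member of the class can be stabilized by some controller, which may be nonlinear and designed for that member. For sector-bounded and slope-restricted nonlinearities, under a nonresonance condition on imaginary zeros, this happens exactly when every constant gain in the sector gives a stabilizable and detectable linear plant. Thus the conjectures of Aizerman and Kalman, which are false for analysis, are true for synthesis. The size of the sector, the relative degrees and the zeros in the open right half-plane are unrestricted, and the controller can be implemented digitally.
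\end{abstract}

\section{Introduction}

A Lur'e system consists of a linear time-invariant (LTI) plant and a static nonlinearity $\phi$, of which we know only that it belongs to a class $\Phi$. Aizerman~\cite{Aizerman} conjectured that stability for all nonlinearities in a sector follows from stability for all constant gains in that sector. Kalman~\cite{Kalman} made the same conjecture for slope-restricted nonlinearities. Both conjectures are false: Kalman's fails at order four in continuous time~\cite{Barabanov,Bernat} and at order two in discrete time~\cite{Heath}. A designer therefore needs another way to find out how large a class of nonlinearities can be tolerated.

\subsection{Multipliers for analysis}

The standard tool for slope-restricted nonlinearities is the class of Zames--Falb multipliers~\cite{ZF}. Carrasco, Heath, Ahmad, Wang and Zhang~\cite{Carrasco} give a complete convex search over this class in discrete time, and apply it to continuous-time plants by sampling. In several of their examples the certified slope remains well below the Nyquist value. The multiplier test is exact for a lifted, vector-valued interconnection~\cite{KS}. However, Kharitenko~\cite{Kharitenko} has shown that it is not necessary for the scalar loop, disproving a conjecture recalled in~\cite{Carrasco}. Hence neither the constant gains nor these multipliers decide the stability of a given loop.

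\subsection{Absolute stabilization}

In design the loop is not given, and the question is whether \emph{some} controller achieves absolute stability. Three lines of work are relevant.

\paragraph{Multiplier synthesis}
One may search for a controller together with a circle-criterion certificate~\cite{Arcak} or a dynamic multiplier~\cite{Veenman,Bertolin}. The resulting conditions are sufficient. Savkin and Petersen~\cite{Savkin} obtain an exact condition, and show that nonlinear controllers do no better than linear ones, when the uncertainty is \emph{defined} by integral quadratic constraints. That class includes dynamic and time-varying operators, so their condition need not be necessary for static nonlinearities.

\paragraph{Linear periodic control}
Periodic controllers can exceed the gain margin available to LTI controllers~\cite{KT,KPT}. The closest antecedent of our construction is the work of Miller~\cite{Luo,Miller}, who controls compact sets of \emph{linear} plants with linear periodic controllers. Each period has an estimation phase and a control phase. Short probing signals multiply stored data by polynomials in the unknown parameters, and these polynomials approximate the ideal gain. We use this architecture, but our unknown is a function.

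\paragraph{Dither}
A fast injected signal smooths a nonlinearity and can narrow its effective sector~\cite{Shneydor}. Our probing signals also smooth the nonlinearity. They are generated by linear feedback and vanish with the state.

\subsection{Contribution}

We give necessary and sufficient conditions for absolute stabilization in continuous time. The standing assumption is an invertibility condition. For a scalar nonlinearity it says only that the transfer functions from the control to the nonlinearity, and from the nonlinearity to the measurement, are not identically zero.

Theorem~\ref{thm:main} shows that if each $\phi\in\Phi$ can be stabilized by a controller of its own, then one linear periodic controller stabilizes all of $\Phi$, with no loss in any decay rate that they share. The nonlinearity may be vector-valued, and need not be odd, monotone or differentiable. Theorem~\ref{thm:AK} reduces the condition to the Hautus test for constant gains. To our knowledge both statements are new even for one scalar slope-restricted nonlinearity.

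The main tool is an approximation theorem for networks whose activation function is unknown (Section~\ref{sec:net}). The controller is constructed in Section~\ref{sec:syn}, and the classical conjectures are treated in Section~\ref{sec:AK}. Section~\ref{sec:ex} revisits two plants from~\cite{Carrasco} and shows what fails when the hypotheses are removed.

\section{Notation and Preliminary results}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_2$ for the $\mc L_2$-norm, $\partial=d/dt$, and $\mathbb S$ for the unit sphere of $\R^n$. The plant is
\begin{equation}\label{eq:G}
\begin{cases}
\dot x=Ax+B_1w+B_2u,\\
v=C_1x+D_1u,\\
y=C_2x+D_2w,
\end{cases}
\end{equation}
with $x\in\R^n$, $v\in\R^{n_v}$, $w\in\R^{n_w}$, control $u$ and measurement $y$. The Lur'e system is \eqref{eq:G} together with
\begin{equation}\label{eq:phi}
w=-\phi(v).
\end{equation}
A trajectory of \eqref{eq:G}--\eqref{eq:phi} is \emph{free} if $u=0$.

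\begin{assum}\label{as:1}
As rational matrices, $G_{vu}(s)=C_1(sI-A)^{-1}B_2+D_1$ has full row rank and $G_{yw}(s)=C_2(sI-A)^{-1}B_1+D_2$ has full column rank.
\end{assum}

This assumption is in force throughout.

Let $\Lip$ be the set of $L$-Lipschitz maps $\phi:\R^{n_v}\to\R^{n_w}$ with $\phi(0)=0$. It is a compact metrizable space under locally uniform convergence, and trajectories depend continuously on $\phi$. For real $c\ne0$ and $a\in\R^{n_v}$ define
\[
\phi^{[c]}(d)=c\,\phi(d/c),\qquad \Delta_a\phi(d)=\phi(a+d)-\phi(a).
\]
Multiplying a trajectory for $\phi$ by $c$ gives a trajectory for $\phi^{[c]}$.

\begin{defn}
A nonempty closed set $\Phi\subset\Lip$ is admissible if $\phi^{[c]}\in\Phi$ for all $\phi\in\Phi$ and all $c\neq0$.
\end{defn}

Two classes are of particular interest. In both, $n_v=n_w$ and $\phi$ acts componentwise. The class $\Phi_{\rm sec}$ consists of the $L$-Lipschitz maps with $k_i^-\le\phi_i(a)/a\le k_i^+$ for $a\ne0$, where $L\ge\max_i|k_i^\pm|$ is arbitrary. The class $\Phi_{\rm slope}\subset\Phi_{\rm sec}$ requires all difference quotients of $\phi_i$ to lie in $[k_i^-,k_i^+]$. Both are admissible.

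We fix a rate $\alpha\ge0$; ordinary stabilization corresponds to $\alpha=0$. A signal $x$ \emph{decays} if $e^{\alpha t}x(t)\to0$, and $\lambda\in\mathbb C$ is \emph{critical} if $\mathrm{Re}\,\lambda\ge-\alpha$.

\begin{defn}
A linear periodic controller is a finite-dimensional system
\begin{equation}\label{eq:K}
\dot\xi=A_c(t)\xi+B_c(t)y,\qquad u=C_c(t)\xi,
\end{equation}
whose coefficients are smooth and have a common period. It absolutely stabilizes $\Phi$ if there are $C$ and $\alpha'>\alpha$ such that
\[
|(x,\xi)(t)|\le Ce^{-\alpha'(t-t_0)}|(x,\xi)(t_0)|,\qquad t\ge t_0,
\]
for every $\phi\in\Phi$ and every solution of \eqref{eq:G}--\eqref{eq:K}.
\end{defn}

The closed loop is well-posed, since \eqref{eq:K} has no feedthrough.

The next three lemmas concern the linear equations \eqref{eq:G} alone. They are versions of known facts on zero dynamics and almost invariant subspaces~\cite{Willems,TSH}, which we prove in the form required. Take a right inverse of $G_{vu}$ and a left inverse of $G_{yw}$, and clear denominators. This gives a monic polynomial $\pi$ of degree $m\ge1$ and polynomial matrices $U,X,Y,Z$ with
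\begin{align}
(sI-A)X&=B_2U, & C_1X+D_1U&=\pi I,\label{eq:right}\\
Z(sI-A)&=YC_2, & ZB_1+YD_2&=\pi I.\label{eq:left}
\end{align}
By \eqref{eq:left}, every solution of \eqref{eq:G} with $u=0$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:dist}
Y(\partial)y=\pi(\partial)w.
\end{equation}

Let $\mc Z$ be the space of pairs $(x,w)$ which solve \eqref{eq:G} on $[0,\infty)$ with $u=0$ and $y=0$.

\begin{lem}\label{lem:Z}
$\mc Z$ is a finite-dimensional shift-invariant space of exponential polynomials, and each element is determined by $x(0)$. Every solution on $[0,T]$ with $u=0$ and $y=0$ is the restriction of an element of $\mc Z$.
\end{lem}
\begin{proof}
By \eqref{eq:dist}, $\pi(\partial)w=0$. Hence $(x,w)$ lies in a fixed finite-dimensional space of exponential polynomials, and $y=0$ extends from $[0,T]$ by analyticity. If $x(0)=0$, the Laplace transform gives $G_{yw}\hat w=0$, so $w=0$.
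\end{proof}

Write $\mc Z=\mc Z_+\oplus\mc Z_-$, where $\mc Z_+$ collects the critical exponents. Let $\mc V_\pm=\{x(0):(x,w)\in\mc Z_\pm\}$, and let $\Pi$ be the orthogonal projection with kernel $\mc V_+$. For a nonzero element of $\mc Z_+$, the state stays in $\mc V_+$ and does not decay.

\begin{lem}\label{lem:obs}
There are matrices $E_T$, with $e^{\alpha T}\|E_T\|\to0$ as $T\to\infty$, having the following property. For all $T,\eps>0$ there are smooth matrix functions $H_y,H_u$, with $H_y$ compactly supported in $(0,T)$, such that every solution of \eqref{eq:G} on $[0,T]$ satisfies
\begin{multline*}
\Big|\Pi x(T)-E_T\Pi x(0)-\int_0^T(H_yy+H_uu)\,dt\Big|\\
\le\eps\,(|x(0)|+\|w\|_2).
\end{multline*}
\end{lem}
\begin{proof}
Since $\Pi$ is injective on $\mc V_-$, we can define $E_T\Pi x(0)=\Pi x(T)$ for $(x,w)\in\mc Z_-$, and $E_T=0$ on $(\Pi\mc V_-)^\perp$. Then $e^{\alpha T}\|E_T\|\to0$.

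Let $u=0$, and let $\mc O:(x(0),w)\mapsto y$ act on $\R^n\times\mc L_2[0,T]$. Each component of $\Pi x(T)-E_T\Pi x(0)$ is a bounded functional which vanishes on $\ker\mc O$, by Lemma~\ref{lem:Z}. It therefore lies in the closure of the range of $\mc O^*$. Since $C_c^\infty(0,T)$ is dense in $\mc L_2$, this gives $H_y$. The contribution of $u$ to $\Pi x(T)-\int H_yy$ has the form $\int H_uu$ with $H_u$ smooth.
\end{proof}

\begin{lem}\label{lem:steer}
There are matrices $\Lambda,P,Q$, with $P$ of full row rank and $\|P\|\le1$, such that $\eta=Px$ satisfies
\begin{equation}\label{eq:eta}
\dot\eta=\Lambda\eta-Qv+PB_1w.
\end{equation}
Conversely, suppose that $v^*,w^*\in\mc L_2[0,T]$ steer \eqref{eq:eta} from $Px_0$ to $Px_T$. Then $u\in C_c^\infty(0,T)$ can be chosen so that the solution of \eqref{eq:G} with $x(0)=x_0$ and $w=w^*$ has
\[
\|v-v^*\|_2+|x(T)-x_T|
\]
arbitrarily small. On a finite-dimensional space of such data $(x_0,x_T,v^*,w^*)$, the input can be chosen linear in the data, with arbitrarily small relative error.
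\end{lem}
\begin{proof}
Lemma~\ref{lem:Z} applies to the transposed equations
\[
\dot p=A^\top p+C_1^\top q,\qquad B_2^\top p+D_1^\top q=0.
\]
Write a basis of solutions as the rows of $e^{\Lambda t}[P\ \ Q]$, scaled so that $\|P\|\le1$. Then $P$ has full row rank, $\Lambda P=PA+QC_1$ and $PB_2+QD_1=0$. This gives \eqref{eq:eta}.

Consider the map $u\mapsto(v,x(T))$ on $C_c^\infty(0,T)$, with $x(0)=0$ and $w=0$. Given $q\in\mc L_2$ and $p(T)$, solve $-\dot p=A^\top p+C_1^\top q$. Then
\[
p(T)^\top x(T)+\int_0^Tq^\top v\,dt=\int_0^T(p^\top B_2+q^\top D_1)u\,dt .
\]
So $(q,p(T))$ annihilates the range exactly when $[p^\top\ q^\top]$ is a combination of the rows of $e^{\Lambda(T-t)}[P\ \ Q]$. The closure of the range is thus
\[
\Big\{(v,x_T):Px_T+\int_0^Te^{\Lambda(T-t)}Qv\,dt=0\Big\}.
\]
By \eqref{eq:eta}, this space contains the difference between $(v^*,x_T)$ and the response to $(x_0,w^*)$ with $u=0$. The last assertion follows by approximating on a basis.
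\end{proof}

We choose the basis so that $\Lambda=\mathrm{diag}(\Lambda_+,\Lambda_-)$, where $\Lambda_+$ has exactly the critical eigenvalues, and partition $P$, $Q$ and $\eta$ accordingly. Either block may be empty. Along trajectories of the Lur'e system,
\begin{equation}\label{eq:b}
\dot\eta_+=\Lambda_+\eta_+-b_\phi(v),\quad b_\phi(v)=Q_+v+P_+B_1\phi(v).
\end{equation}
Our two conditions on $\Phi$ are the following.
\begin{enumerate}
\item[(C)] For every $\phi\in\Phi$ and every eigenvector $\zeta$ of $\Lambda_+^\top$, the function $\zeta^\top b_\phi$ is not identically zero. If $\zeta$ is real, it takes a positive value.
\item[(D)] For every $\phi\in\Phi$, every free trajectory with $y=0$ on $[0,\infty)$ decays.
\end{enumerate}

\section{Networks with an unknown activation}\label{sec:net}

A linear controller can form linear combinations of stored numbers. We shall see that it can also pass them through the nonlinearity of the plant. In this section we determine what these two operations can compute when the nonlinearity is unknown.

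A \emph{network} is an expression built from inputs $z_1,\dots,z_N$ by finitely many linear combinations with constant real coefficients and applications of a map $\psi:\R^{n_v}\to\R^{n_w}$. Its value is denoted by $h(\psi,z)$. By induction, each network has a constant $C_h$ such that, for $\psi\in\Lip$ and any map $\psi'$,
\begin{gather}
h(\psi^{[c]},cz)=c\,h(\psi,z),\qquad |h(\psi,z)|\le C_h|z|,\label{eq:hom}\\
|h(\psi',z')-h(\psi,z)|\le C_h\big(|z'-z|+\sup|\psi'-\psi|\big).\label{eq:lip}
\end{gather}
Moreover $h(\psi,\cdot)$ is linear whenever $\psi$ is linear. We show that this property and the symmetry in \eqref{eq:hom} are the only obstructions to approximation.

Let $\Omega$ be a compact metric space, and let $\omega\mapsto\psi_\omega\in\Lip$ and $\omega\mapsto z_\omega\in\R^N\setminus\{0\}$ be continuous. Call $\omega$ and $\omega'$ \emph{equivalent} if either
\begin{enumerate}
\item[(i)] $\psi_\omega$ and $\psi_{\omega'}$ are the same linear map, or
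\item[(ii)] $z_{\omega'}=cz_\omega$ and $\psi_{\omega'}=\psi_\omega^{[c]}$ for some $c\ne0$.
\end{enumerate}
This is an equivalence relation, because scaling fixes linear maps. Let $\mc N\subset C(\Omega)$ be the uniform closure of the functions $\omega\mapsto h(\psi_\omega,z_\omega)$, with $h$ a scalar network. It is a closed subspace, and $h\in\mc N^{n_v}$ implies $\psi(h)\in\mc N^{n_w}$. The set
\[
\mc A=\{a\in C(\Omega):a\mc N\subset\mc N\}
\]
is a closed algebra which contains the constants.

\begin{lem}\label{lem:sep}
If $a(\omega)=a(\omega')$ for all $a\in\mc A$, then $\omega$ and $\omega'$ are equivalent.
\end{lem}
\begin{proof}
Let $\gamma_\sigma$ be the centred Gaussian density on $\R^{n_v}$ with covariance $\sigma^2I$. Let $\Gamma$ be an $n_v\times N$ matrix of independent standard Gaussian variables. The vector $\Gamma z$ is linear in $z$ and has density $\gamma_{|z|}$. Hence, for $h\in\mc N^{n_v}$,
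\[
S(h):=(\psi*\gamma_{|z|})(h)=\mathbb E\,\psi(h+\Gamma z)\in\mc N^{n_w}.
\]
Indeed, $\Gamma\mapsto\psi(h+\Gamma z)$ is a Lipschitz map into the Banach space $\mc N^{n_w}$, so its Gaussian integral lies in that space.

The second derivatives of $\psi*\gamma_{|z|}$ are $O(L/|z|)$, and $|z|$ is bounded below on $\Omega$. Let $W$ be a constant $n_v\times N$ matrix, $\mathbf e_i$ a coordinate vector and $h\in\mc N$. As $\tau\to0$,
\[
\frac{S(Wz+\tau h\mathbf e_i)-S(Wz)}{\tau}\longrightarrow h\,J_W\mathbf e_i
\]
uniformly on $\Omega$, where $J_W=(D\psi*\gamma_{|z|})(Wz)$ is continuous on $\Omega$. So all entries of $J_W$ belong to $\mc A$.

Write $(\psi,z)$ and $(\psi',z')$ for the data at $\omega$ and $\omega'$. The hypothesis gives, for every $W$,
\begin{equation}\label{eq:J}
(D\psi*\gamma_{|z|})(Wz)=(D\psi'*\gamma_{|z'|})(Wz').
\end{equation}
Gaussian convolution is injective on bounded measurable functions, since the Fourier transform of $\gamma_\sigma$ has no zeros.

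If $z$ and $z'$ are linearly independent, then $Wz$ and $Wz'$ can be prescribed independently. Both convolutions in \eqref{eq:J} are then equal to one constant matrix $K$. Hence $D\psi=D\psi'=K$ almost everywhere, which gives (i).

If $z'=cz$, then \eqref{eq:J} and the symmetry of the Gaussian show that $D\psi$ and $d\mapsto D\psi'(cd)$ have the same convolution with $\gamma_{|z|}$. They therefore agree almost everywhere. Since both maps vanish at zero, $\psi'(cd)=c\psi(d)$, which gives (ii).
\end{proof}

\begin{thm}\label{thm:net}
\begin{enumerate}
\item[(a)] Suppose every equivalence class is contained in a member of a family of open subsets of $\Omega$. Then there are finitely many nonnegative $\theta_i\in\mc A$ with sum $1$, each vanishing outside a member of the family.
\item[(b)] Let $F$ be a continuous vector function on $\Omega$. Suppose that for each class there is a matrix $W$ with $|F-Wz|<\eps$ on that class. Then there is a network $h$ with $|F-h(\psi,z)|<\eps$ on $\Omega$.
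\end{enumerate}
\end{thm}
\begin{proof}
Let $\varpi:\Omega\to\hat\Omega$ identify the points which $\mc A$ does not separate. The space $\hat\Omega$ is compact Hausdorff, and $\mc A=C(\hat\Omega)$ by the Stone--Weierstrass theorem. As $\mc U$ ranges over the family, the open sets $\hat\Omega\setminus\varpi(\Omega\setminus\mc U)$ cover $\hat\Omega$, by Lemma~\ref{lem:sep}. A finite subordinate partition of unity gives (a).

For (b), apply (a) to the sets $\{|F-Wz|<\eps\}$. The function $\sum_i\theta_iW_iz$ has entries in $\mc N$, and its uniform distance from $F$ is less than $\eps$.
\end{proof}

\begin{rem}
Mollifying an activation and differentiating with respect to weights is a classical device for a fixed activation~\cite{Leshno}. The localization to classes follows the module form of the Stone--Weierstrass theorem~\cite{Machado}. The point of Theorem~\ref{thm:net} is that one set of weights serves a whole family of activations, including the linear ones.
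\end{rem}

\section{Synthesis of linear periodic controllers}\label{sec:syn}

Let $\Phi$ be admissible. Lemma~\ref{lem:est} recovers the state from finitely many idealized measurements, and Lemma~\ref{lem:real} carries out these measurements with a linear controller. Lemma~\ref{lem:con} uses a network to compute an input which contracts the state. They are combined in Theorem~\ref{thm:main}. No constant in this section depends on $\phi\in\Phi$ or on the initial state.

\subsection{Estimation phase}

\begin{defn}
An experiment on $[0,T_e]$ is a finite list of operations, performed at fixed nondecreasing times $t$ along a free trajectory. Initially $\Pi x(0)$ is stored. Each operation stores either a sample $y(t)$, or a query $\Delta_{v(t)}\phi(d)$ in which $d$ is a fixed linear function of the vectors already stored. An output is a fixed linear function of the stored vectors.
\end{defn}

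Stored vectors are continuous in $(\phi,x(0))$. They are multiplied by $c$ when this pair is replaced by $(\phi^{[c]},cx(0))$.

\begin{lem}\label{lem:est}
Assume (D). There is $T_e$ such that, for every $\eps>0$, some experiment on $[0,T_e]$ has an output $\hat x$ with
\[
|\hat x-x(T_e)|\le\eps|x(0)|
\]
for all $\phi\in\Phi$ and all $x(0)$.
\end{lem}
\begin{proof}
By scaling it suffices to consider $\omega=(\phi,x(0))$ in $\Omega=\Phi\times\mathbb S$.

\emph{Step 1: nonzero initial data.} There is $T_0>0$ such that a free trajectory with $x(0)\in\mc V_+$ and $y=0$ on $[0,T_0]$ is zero. Otherwise scaling and compactness would give $\phi\in\Phi$ and $x(0)\in\mc V_+\cap\mathbb S$ with $y=0$ on $[0,\infty)$. This is a nonzero element of $\mc Z_+$, contrary to (D).

Thus at every $\omega$ either $\Pi x(0)\ne0$, or $y(t)\neq0$ for some $t\le T_0$. By compactness, $\Pi x(0)$ and finitely many samples in $[0,T_0]$ form a vector $z^0_\omega$ which never vanishes on $\Omega$. Put $T_e=2T_0$.

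\emph{Step 2: data which determine the state.} Consider the triples $(\omega,\omega',c)$ satisfying
\begin{equation}\label{eq:triple}
z^0_{\omega'}=cz^0_\omega,\qquad |x_{\omega'}(T_e)-cx_\omega(T_e)|\ge\eps .
\end{equation}
They form a compact set on which $c\ne0$. We allow as further measurements all samples in $[0,T_e]$, and all queries at times in $[T_0,T_e]$ with $d=Wz^0$. We claim that for each triple one such measurement $\mu$ has $\mu(\omega')\ne c\mu(\omega)$.

Suppose not. Let $(\phi',x')$ be the trajectory for $\omega'$, and let $(\tilde\phi,\tilde x)=(\phi^{[c]},cx_\omega)$. These two trajectories have the same $\Pi x(0)$ and the same output on $[0,T_e]$. By Lemma~\ref{lem:Z} their difference is the restriction of an element of $\mc Z_+$. In particular $\bar x=x'-\tilde x$ satisfies $\bar x(T_0)\in\mc V_+$.

Since $Wz^0_{\omega'}$ is an arbitrary vector, we also have $\Delta_{v'(t)}\phi'=\Delta_{\tilde v(t)}\tilde\phi$ for $t\in[T_0,T_e]$. Evaluation at $d=-\tilde v(t)$ gives
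\[
\phi'(v'-\tilde v)=\phi'(v')-\tilde\phi(\tilde v).
\]
So on $[T_0,T_e]$ the difference $\bar x$ is itself a free trajectory for $\phi'$ with zero output. Step~1 gives $\bar x(T_e)=0$, contrary to \eqref{eq:triple}. This proves the claim.

By compactness, finitely many measurements serve for all triples. Append them to $z^0$ to form $z$. Then
\begin{equation}\label{eq:det}
z_{\omega'}=cz_\omega\ \Longrightarrow\ |x_{\omega'}(T_e)-cx_\omega(T_e)|<\eps .
\end{equation}

\emph{Step 3: computation of the state.} Apply Theorem~\ref{thm:net}(b) with $\psi_\omega=\Delta_{v(T_e)}\phi$ and $F=x(T_e)$. On a class where $\psi$ is a linear map $K$, we have $\phi=K$. Then $x(T_e)$ and $z^0$ are linear in $x(0)$, and the second map is injective, so $F$ is a linear function of $z$. On any other class choose a representative $\omega$ and take $W=x_\omega(T_e)z_\omega^\top/|z_\omega|^2$. Then $|F-Wz|<\eps$ on the class by \eqref{eq:det}.

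The theorem provides a network, which is evaluated by finitely many further queries at time $T_e$.
\end{proof}

\begin{lem}\label{lem:real}
Let an experiment on $[0,T_e]$, a time $T'>T_e$ and $\eps>0$ be given. There is a controller \eqref{eq:K} on $[0,T']$, with smooth coefficients compactly supported in $(0,T')$ and state $\xi=(o,r)$ with $o$ constant, having the following property. If $o=\Pi x(0)$ and $r(0)=0$, then $r(T')$ is within $\eps|x(0)|$ of the results of the operations, and $x(T')$ is within $\eps|x(0)|$ of its value on the free trajectory.
\end{lem}
\begin{proof}
Choose disjoint compact intervals $I_0,I_1\subset(0,1)$ and $g\in C_c^\infty(0,1)$ with $g^{(m)}=0$ on $I_0$ and $g^{(m)}=1$ on $I_1$. Take a smooth function supported in $I_1$ with integral $1$, and subtract one supported in $I_0$ with the same moments of orders $0,\dots,m-1$. The difference is $f^{(m)}$ for some $f\in C_c^\infty(0,1)$. Then
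\begin{equation}\label{eq:fg}
\int_0^1f^{(m)}(\tau)\,\phi\big(a+g^{(m)}(\tau)d\big)\,d\tau=\Delta_a\phi(d).
\end{equation}

Give the $i$th operation a block $r_i$ of $r$ and a slot $[t_i,t_i+\delta]\subset(0,T')$. The slots are disjoint, in the order of the list, and within $O(\delta)$ of the nominal times. Put $\tau=(t-t_i)/\delta$. The block $r_i$ is constant outside its slot, and $u=0$ outside the query slots.

For a sample, let $\dot r_i=\delta^{-1}f_0(\tau)y$, where $f_0\in C_c^\infty(0,1)$ has integral $1$. For a query, compute $d$ from $o$ and the earlier blocks. Put $g_\delta(t)=\delta^mg(\tau)$ and $f_\delta(t)=(-1)^m\delta^{m-1}f(\tau)$, and set
\begin{align*}
u&=[U(\partial)g_\delta]\,d,\\
\dot r_i&=-[Y(-\partial)f_\delta]\,\big(y-C_2[X(\partial)g_\delta]\,d\big).
\end{align*}
These equations are linear in $(\xi,y)$.

Let $\tilde x=x-[X(\partial)g_\delta]d$ in a query slot, and $\tilde x=x$ elsewhere. By \eqref{eq:right},
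\[
\dot{\tilde x}=A\tilde x+B_1w,\qquad v=C_1\tilde x+[\pi(\partial)g_\delta]\,d
\]
in the slot, and the last factor in $\dot r_i$ equals $C_2\tilde x+D_2w$. By \eqref{eq:dist}, the value stored is
\[
r_i=\int[\pi(-\partial)f_\delta]\,\phi(v)\,dt.
\]
Since $\pi$ is monic of degree $m$,
\begin{align*}
\pi(\partial)g_\delta&=g^{(m)}(\tau)+O(\delta),\\
\pi(-\partial)f_\delta&=\delta^{-1}\big(f^{(m)}(\tau)+O(\delta)\big).
\end{align*}
Thus the query changes $\dot{\tilde x}$ by $O(|d|)$ for a time $\delta$. By \eqref{eq:fg} it stores $\Delta_{C_1x(t_i)}\phi(d)$ with an error $O(\delta)(|x(t_i)|+|d|)$. A sample has error $O(\delta)|x(t_i)|$. Induction over the finite list, using the Lipschitz bound and Gronwall's inequality, shows that all accumulated errors are $O(\delta)|x(0)|$. It remains to take $\delta$ small.
\end{proof}

\subsection{Control phase}

For a compactly supported step function $v$ on $[0,\infty)$, write
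\[
\mc I_\phi(v)=\int_0^\infty e^{-\Lambda_+t}b_\phi(v(t))\,dt.
\]
A linear controller cannot adapt its switching times to the data. We therefore need a form of time-sharing in which only the amplitudes vary.

\begin{lem}\label{lem:share}
Fix $N$, $R$, $\eps>0$ and a finite partition of $[0,T_1]$ into intervals. There are a finite refinement $\{I_l\}$ and continuous maps $\chi_l$ from the probability simplex of $\R^N$ to itself with the following property. Let $v^1,\dots,v^N$ be step functions on the given partition, bounded by $R$, and let $\theta$ belong to the simplex. Define $v=\sum_i\chi_{l,i}(\theta)v^i$ on $I_l$. Then, for all $\phi\in\Phi$,
\[
\Big|\mc I_\phi(v)-\sum_i\theta_i\mc I_\phi(v^i)\Big|\le\eps .
\]
\end{lem}
\begin{proof}
Refine the partition into cells of length at most $1/M$, and cut each cell into $M$ equal pieces. On the $l$th piece of a cell, let $\chi_{l,i}(\theta)$ be $M$ times the length of
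\[
\Big[\frac{l-1}M,\frac lM\Big]\cap\Big[\sum_{k<i}\theta_k,\sum_{k\le i}\theta_k\Big].
\]
The mean of $\chi_l(\theta)$ over a cell is $\theta$. Except on at most $N-1$ pieces of each cell, $\chi_l(\theta)$ is a coordinate vector, and then $b_\phi(v)=\sum_i\chi_{l,i}(\theta)b_\phi(v^i)$. The exceptional pieces contribute $O(N/M)$, and the variation of $e^{-\Lambda_+t}$ within cells contributes $O(1/M)$. Take $M$ large.
\end{proof}

The cone argument in the next proof goes back to Brammer's work on positive controls~\cite{Brammer}.

\begin{lem}\label{lem:reach}
Assume (C). There are $T_1$ and $R$ such that, for every $\phi\in\Phi$, the unit ball lies in the closure of
\begin{equation}\label{eq:reach}
\{\mc I_\phi(v):v\text{ a step function on }[0,T_1],\ |v|\le R\}.
\end{equation}
\end{lem}
\begin{proof}
Fix $\phi$ and consider the closed convex cone
\[
\mc C=\{\zeta:\zeta^\top e^{-\Lambda_+t}b_\phi(a)\le0\text{ for all }t\ge0,\ a\in\R^{n_v}\}.
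\]
It is invariant under $e^{-\Lambda_+^\top t}$ for $t\ge0$. Hence $\mc C\cap(-\mc C)$ is a $\Lambda_+^\top$-invariant subspace which annihilates $b_\phi$. If it were nonzero, its complexification would contain an eigenvector violating (C). So $\mc C$ is pointed.

For large $\mu$ the matrix $(\mu I+\Lambda_+^\top)^{-1}=\int_0^\infty e^{-\mu t}e^{-\Lambda_+^\top t}dt$ preserves $\mc C$. If $\mc C\ne\{0\}$, Brouwer's theorem on a compact base of $\mc C$ gives a real eigenvector of $\Lambda_+^\top$ in $\mc C$. This also violates (C). Therefore $\mc C=\{0\}$.

Consequently, for each $\phi$ and each unit vector $\zeta$, some short pulse $v$ has $\zeta^\top\mc I_\phi(v)>0$. By compactness there are $T_1$, $R$ and $c>0$ such that the support function of \eqref{eq:reach} is at least $c$ on unit vectors, for all $\phi\in\Phi$. The closure of \eqref{eq:reach} is convex by Lemma~\ref{lem:share}, so it contains the ball of radius $c$. Finally $\mc I_{\phi^{[c]}}(v)=c\,\mc I_\phi(v/c)$, so we obtain the unit ball on replacing $R$ by $R/c$.
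\end{proof}

\begin{lem}\label{lem:con}
Assume (C) and let $\beta>0$. For every sufficiently large $T_c$ there are finitely many networks $h_i$ and inputs $u_i\in C_c^\infty(0,T_c)$ such that
\[
u(t)=\sum_ih_i(\phi,x(0))\,u_i(t)
\]
gives $|x(T_c)|\le\beta e^{-\alpha T_c}|x(0)|$ in \eqref{eq:G}--\eqref{eq:phi}, for all $\phi\in\Phi$ and all $x(0)$.
\end{lem}
\begin{proof}
By \eqref{eq:hom} we may take $x_0=x(0)\in\mathbb S$. We use Section~\ref{sec:net} with $\Omega=\Phi\times\mathbb S$, $\psi=\phi$ and $z=x_0$. Let $\eps>0$.

For each class there is a matrix step function $V$ on $[0,T_1]$, with $\|V(t)\|\le R\sqrt n$, such that
\begin{equation}\label{eq:local}
|\mc I_\phi(Vx_0)-P_+x_0|<\eps
\end{equation}
on the class. Indeed, if $\phi$ is linear then so is $\mc I_\phi$, and Lemma~\ref{lem:reach} supplies the columns of $V$. Any other class has the form $\{(\phi,x_0),(\phi^{[-1]},-x_0)\}$. There we take $V=vx_0^\top$, where $v$ is supplied by Lemma~\ref{lem:reach} for the target $P_+x_0$.

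Apply Theorem~\ref{thm:net}(a) to the open sets defined by \eqref{eq:local}. This gives weights $\theta_i\in\mc A$ and corresponding functions $V_i$. Now apply Lemma~\ref{lem:share} to $v^i=V_ix_0$. Since $\mc A$ is a closed unital algebra, $\chi_{l,i}(\theta)\in\mc A$. The values of the resulting step function therefore lie in $\mc N^{n_v}$, and can be approximated by networks. We obtain a step function $v^*$ on $[0,T_1]$, with fixed break points and values given by networks, such that on $\Omega$
\[
|v^*|\le R\sqrt n+1,\qquad|\mc I_\phi(v^*)-P_+x_0|\le3\eps .
\]

Extend $v^*$ by zero and put $w^*=-\phi(v^*)$. Let $\eta$ solve \eqref{eq:eta} with these inputs and $\eta(0)=Px_0$. For $T_c\ge T_1$,
\[
|\eta_+(T_c)|\le3\eps\|e^{\Lambda_+T_c}\|,\qquad|\eta_-(T_c)|\le Ce^{-\alpha_1T_c},
\]
where $C$ and $\alpha_1>\alpha$ are independent of $\eps$ and $T_c$. Put $x_T=P^\dagger\eta(T_c)$, with $P^\dagger$ a right inverse of $P$. Taking first $T_c$ large and then $\eps$ small gives $|x_T|\le\frac12\beta e^{-\alpha T_c}$.

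The data $(x_0,x_T,v^*,w^*)$ are bounded on $\Omega$, lie in a finite-dimensional space, and have networks as coordinates. Lemma~\ref{lem:steer} gives an input of the required form for which the solution $(x^\ell,v^\ell)$ of \eqref{eq:G} with $w=w^*$ has $\|v^\ell-v^*\|_2+|x^\ell(T_c)-x_T|$ uniformly as small as we wish. The trajectory of the Lur'e system under the same input satisfies
\[
|w-w^*|\le L\big(\|C_1\|\,|x-x^\ell|+|v^\ell-v^*|\big).
\]
By Gronwall's inequality, $|x(T_c)-x^\ell(T_c)|\le C'\|v^\ell-v^*\|_2$ with $C'$ independent of $u$. The result follows.
\end{proof}

\subsection{Absolute stabilization}

Say that $\phi$ is \emph{individually stabilizable} if there is a causal map $y\mapsto u$ on locally integrable signals, sending zero to zero, such that the closed loop has a solution on $[0,\infty)$ from every $x(0)$, and $x$ decays for every such solution. The map may be nonlinear, time-varying and dependent on $\phi$.

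\begin{thm}\label{thm:main}
Let Assumption~\ref{as:1} hold, let $\alpha\ge0$, and let $\Phi$ be admissible. The following statements are equivalent:
\begin{enumerate}
\item[(a)] every $\phi\in\Phi$ is individually stabilizable;
\item[(b)] conditions (C) and (D) hold;
\item[(c)] a linear periodic controller absolutely stabilizes $\Phi$.
\end{enumerate}
\end{thm}
\begin{proof}
(c)$\Rightarrow$(a). Use the controller with $\xi(0)=0$.

(a)$\Rightarrow$(b). A free trajectory with $y=0$ is a closed-loop solution, so (D) holds. Suppose (C) fails for $\phi$ and an eigenvector $\zeta$ with eigenvalue $\lambda$. By \eqref{eq:b}, for every input the signal $a=\zeta^\top P_+x$ satisfies $\dot a=\lambda a$, or is real and satisfies $\dot a\ge\lambda a$. Since $P$ has full row rank, we can start with $a(0)\ne0$ in the first case and $a(0)>0$ in the second. As $\lambda$ is critical, $x$ cannot decay.

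(b)$\Rightarrow$(c). We construct the controller on one period.

\emph{Step 1: the period.} Take $T_e$ from Lemma~\ref{lem:est}, and $c_e$ such that $|x(T_e)|\le c_e|x(0)|$ on free trajectories. Apply Lemma~\ref{lem:con} with $\beta=e^{-\alpha T_e}/(8c_e)$. Put $T=T_e+T_c$ and $\rho=e^{-\alpha T}$, with $T_c$ so large that also $\|E_T\|\le\rho/4$. The input
\begin{equation}\label{eq:ideal}
u(t)=\sum_ih_i(\phi,x(T_e))\,u_i(t-T_e)
\end{equation}
gives $|x(T)|\le\frac\rho8|x(0)|$. It vanishes on $[0,T']$ for some $T'>T_e$. The networks $h_i$ and the inputs $u_i$ are now fixed.

\emph{Step 2: linear implementation.} Take the experiment of Lemma~\ref{lem:est}, and let $\psi=\Delta_{v(T_e)}\phi$. The map
\[
\hat\phi(d)=\psi(d-C_1\hat x)-\psi(-C_1\hat x)
\]
can be evaluated by two queries at time $T_e$, and
\[
\sup|\hat\phi-\phi|\le2L\|C_1\|\,|\hat x-x(T_e)|.
\]
Extend the experiment to compute the numbers $h_i(\hat\phi,\hat x)$. By \eqref{eq:lip} they differ from the coefficients in \eqref{eq:ideal} by $O(\eps)|x(0)|$. Realize this experiment on $[0,T']$ by Lemma~\ref{lem:real}, hold the controller state afterwards, and use the stored coefficients in \eqref{eq:ideal}. With small enough tolerances, Gronwall's inequality gives $|x(T)|\le\frac\rho4|x(0)|$ whenever $o=\Pi x(0)$ and $r(0)=0$.

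Put $\tilde o=o-\Pi x$. The closed-loop vector field is globally Lipschitz, uniformly in $\phi$. Hence there is $M>0$ such that, whenever $r(0)=0$,
\begin{equation}\label{eq:xT}
\begin{aligned}
|x(T)|&\le\tfrac\rho4|x(0)|+M|\tilde o(0)|,\\
\|w\|_2&\le M(|x(0)|+|\tilde o(0)|).
\end{aligned}
\end{equation}

\emph{Step 3: passing to the next period.} Apply Lemma~\ref{lem:obs} with a tolerance $\eps'$. Append to $r$ a block $r_0$ with $\dot r_0=H_yy+H_uu$. This block does not affect $u$ during the period, so $M$ is independent of $\eps'$. At time $T$ apply the linear reset
\begin{equation}\label{eq:reset}
o^+=E_To+r_0,\qquad r^+=0 .
\end{equation}
If $r(0)=0$, then
\begin{equation}\label{eq:oT}
|\tilde o^+|\le\tfrac\rho4|\tilde o(0)|+\eps'(1+M)(|x(0)|+|\tilde o(0)|).
\end{equation}

Let $\mc P_\phi$ be the map from $(x,\xi)(0)$ to the state after the reset. Use the norm
\[
\|(x,\xi)\|=|x|+\mu_1|\tilde o|+\mu_2|r|,\qquad\mu_1=8M/\rho .
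\]
For $\eps'$ small, \eqref{eq:xT} and \eqref{eq:oT} give
\begin{equation}\label{eq:contr}
\|\mc P_\phi(x,\xi)\|\le\tfrac\rho2\|(x,\xi)\|
\end{equation}
on the subspace $r=0$. The maps $\mc P_\phi$ are uniformly Lipschitz and take values in that subspace. So \eqref{eq:contr} holds everywhere once $\mu_2$ is large.

\emph{Step 4: removal of the reset.} All controller coefficients vanish near $0$ and on an interval $(T'',T]$. The matrix of \eqref{eq:reset} is singular, so it is a limit of matrices with positive determinant. Those matrices form a connected group. Each is therefore the transition matrix of $\dot\xi=A_c(t)\xi$ for some smooth $A_c$ compactly supported in $(T'',T)$. Replace the reset by such a flow, during which $u=0$. For a close enough approximation, \eqref{eq:contr} holds with $3\rho/4$ in place of $\rho/2$.

Extend the coefficients periodically. Iteration over periods, together with Gronwall's inequality within a period, gives absolute stabilization with $\alpha'=\alpha+T^{-1}\log(4/3)$.
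\end{proof}

\begin{cor}\label{cor:digital}
The controller constructed above has the following properties.
\begin{enumerate}
\item[(a)] The $\mc L_2$-gain from disturbances added to $v$, $w$, $u$ and $y$ to all closed-loop signals is bounded uniformly over $\Phi$.
\item[(b)] Let $T_s=T/N$ and $t_k=kT_s$. For all large integers $N$, the digital controller
\begin{align*}
\xi_{k+1}&=\xi_k+T_s\big(A_c(t_k)\xi_k+B_c(t_k)y(t_k)\big),\\
u(t)&=C_c(t_k)\xi_k,\qquad t_k\le t<t_{k+1},
\end{align*}
gives exponential stability with a rate greater than $\alpha$, uniformly over $\Phi$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $X_k$ be the state at time $kT$, and $d_k$ the $\mc L_2$-norm of the disturbances over the following period. Gronwall's inequality gives $\|X_{k+1}\|\le\frac34\|X_k\|+Cd_k$. It also bounds the $\mc L_2$-norm of each signal over that period by $C(\|X_k\|+d_k)$. This proves (a).

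The closed-loop vector field is Lipschitz in the state, and Lipschitz in $t$ with a constant proportional to the norm of the state. The usual error estimate for Euler's method shows that sampling changes the period map by $O(T_s)\|(x,\xi)\|$, uniformly in $\phi$. For small $T_s$ the contraction factor stays below $\rho$, which proves (b).
\end{proof}

\section{Application to the Aizerman and Kalman conjectures}\label{sec:AK}

Let $\mc K$ be the set of diagonal matrices with entries $\kappa_i\in[k_i^-,k_i^+]$, and put $A_K=A-B_1KC_1$. The linear plant with $\phi(v)=Kv$ is stabilizable and detectable, at rate $\alpha$, when
\begin{equation}\label{eq:hautus}
\begin{gathered}
\mathrm{rank}\begin{bmatrix}\lambda I-A_K& B_2-B_1KD_1\end{bmatrix}=n,\\
\mathrm{rank}\begin{bmatrix}\lambda I-A_K\\ C_2-D_2KC_1\end{bmatrix}=n
\end{gathered}
\end{equation}
for all critical $\lambda$. Let $\mc F$ be the finite set of frequencies $\nu>0$ for which $j\nu$ is an invariant zero from $w$ to $y$, that is, for which
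\[
\begin{bmatrix}A-j\nu I&B_1\\C_2&D_2\end{bmatrix}
\]
loses column rank. Zeros at the origin are not counted.

\begin{thm}\label{thm:AK}
Let Assumption~\ref{as:1} hold, and suppose that either
\begin{enumerate}
\item[(i)] $\Phi=\Phi_{\rm sec}$ and $\mc F$ is empty, or
\item[(ii)] $\Phi=\Phi_{\rm slope}$ and $\mc F$ is linearly independent over $\mathbb Q$.
\end{enumerate}
Then a linear periodic controller absolutely stabilizes $\Phi$ if and only if \eqref{eq:hautus} holds for all $K\in\mc K$ and all critical $\lambda$.
\end{thm}
\begin{proof}
Necessity holds because $\Phi$ contains the linear maps $K\in\mc K$. For sufficiency we verify (C) and (D).

\emph{Condition (C).} Suppose it fails for $\phi$, $\zeta$ and the eigenvalue $\lambda$. Consider the affine functions
\[
\ell_i(\kappa)=\zeta^\top(Q_++\kappa P_+B_1)\mathbf e_i .
\]
We have $\zeta^\top b_\phi(\mathbf e_i)=\ell_i(\phi_i(1))$ and $\zeta^\top b_\phi(-\mathbf e_i)=-\ell_i(-\phi_i(-1))$. These two numbers are either both zero, or both real and nonpositive. So $\ell_i$ vanishes at some $\kappa_i\in[k_i^-,k_i^+]$. For the resulting $K$, equation \eqref{eq:b} gives $\zeta^\top P_+x(t)=e^{\lambda t}\zeta^\top P_+x(0)$ for every input. This contradicts the first rank condition.

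\emph{Condition (D).} Suppose a free trajectory for $\phi$ has $y=0$ and does not decay. By Lemma~\ref{lem:Z}, as $t\to\infty$,
\[
(x,w)(t)=t^le^{\sigma t}\Big(\sum_{\nu\in\mc E}(x_\nu,w_\nu)e^{j\nu t}+o(1)\Big).
\]
Here $\sigma\ge-\alpha$, the set $\mc E\subset\R$ is finite, nonempty and symmetric, and the coefficients are nonzero. Comparison of leading terms shows that each $(x_\nu,w_\nu)e^{(\sigma+j\nu)t}$ solves \eqref{eq:G} with $u=0$ and $y=0$. Hence $\sigma+j\nu$ is an invariant zero, and $x_\nu\ne0$ by Lemma~\ref{lem:Z}. It suffices to find $\nu\in\mc E$ and $K\in\mc K$ with
\begin{equation}\label{eq:goal}
w_\nu=-KC_1x_\nu,
\end{equation}
since $x_\nu$ then violates the second rank condition.

By simultaneous Diophantine approximation, choose $t_k\to\infty$ with $e^{j\nu t_k}\to1$ for all $\nu\in\mc E$. Shift the trajectory by $t_k$ and multiply it by $c_k=t_k^{-l}e^{-\sigma t_k}$. Along a subsequence, $\phi^{[c_k]}$ converges to some $\bar\phi\in\Phi$. Fix a component $i$. Let $a_\nu$ and $b_\nu$ be the $i$th entries of $C_1x_\nu$ and $-w_\nu$, and put $a(t)=\sum a_\nu e^{j\nu t}$ and $b(t)=\sum b_\nu e^{j\nu t}$. In the limit,
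\begin{equation}\label{eq:limit}
e^{\sigma t}b(t)=\bar\phi_i\big(e^{\sigma t}a(t)\big)\qquad\text{for all }t\in\R .
\end{equation}

First let $\sigma\ne0$. There are three possibilities for the component.
\begin{itemize}
\item If $a\equiv0$, then $b\equiv0$, so $b=\kappa_ia$ for any $\kappa_i$.
\item Suppose $a$ changes sign at $t_0$. The ratio $b/a$ of analytic functions takes values in $[k_i^-,k_i^+]$, so it has a limit $\kappa_i$ in this interval at $t_0$. The function $e^{\sigma t}a(t)$ maps each neighbourhood of $t_0$ onto a neighbourhood of $0$. Hence $\bar\phi_i$ is differentiable at $0$ with derivative $\kappa_i$. Choose $\tau_k$ with $\sigma\tau_k\to-\infty$ and $e^{j\nu\tau_k}\to1$ for all $\nu\in\mc E$. Evaluating \eqref{eq:limit} at $t+\tau_k$ and passing to the limit gives $b(t)=\kappa_ia(t)$ for all $t$.
\item Otherwise $a$ has constant sign and nonzero mean. Then $0\in\mc E$, and taking means in the sector inequalities gives $b_0/a_0\in[k_i^-,k_i^+]$.
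\end{itemize}
If $0\in\mc E$, then \eqref{eq:goal} holds with $\nu=0$. If not, the third possibility occurs for no component, and \eqref{eq:goal} holds for every $\nu\in\mc E$.

Now let $\sigma=0$. If $\mc E=\{0\}$, then \eqref{eq:goal} follows from \eqref{eq:limit} and the sector bounds. Otherwise we are in case (ii). Fix a positive $\nu\in\mc E$. By Kronecker's theorem, \eqref{eq:limit} remains true when the phases of the positive frequencies are varied independently. Freeze all the other phases, and compare the values $\vartheta$ and $\vartheta+\pi$ of the phase of $\nu$. The slope restriction gives
\[
\mathrm{Re}(b_\nu e^{j\vartheta})=\kappa(\vartheta)\,\mathrm{Re}(a_\nu e^{j\vartheta}),\qquad\kappa(\vartheta)\in[k_i^-,k_i^+].
\]
Thus the real-linear functional $\mathrm{Re}(b_\nu\,\cdot)$ vanishes on the kernel of $\mathrm{Re}(a_\nu\,\cdot)$. It follows that $b_\nu=\kappa_ia_\nu$ for some $\kappa_i\in[k_i^-,k_i^+]$, which is \eqref{eq:goal}.
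\end{proof}

For one nonlinearity the test has a simple frequency-domain form. Let $G(s)=C_1(sI-A)^{-1}B_1$.

\begin{cor}\label{cor:scalar}
In Theorem~\ref{thm:AK}, let $\phi$ be scalar with sector $[0,k]$, let $\alpha=0$, and let $A$ be Hurwitz. Define $k_S$ as the least $\kappa>0$ for which some $\lambda$ with $\mathrm{Re}\,\lambda\ge0$ satisfies
\[
1+\kappa G(\lambda)=0\quad\text{and}\quad\big(G_{vu}(\lambda)=0\ \text{ or }\ G_{yw}(\lambda)=0\big),
\]
with $k_S=\infty$ if there is none. Absolute stabilization is possible if and only if $k<k_S$.
\end{cor}
\begin{proof}
Such a $\lambda$ is an eigenvalue of $A_\kappa$ exactly when $1+\kappa G(\lambda)=0$. Its left and right eigenspaces are then spanned by $C_1(\lambda I-A)^{-1}$ and $(\lambda I-A)^{-1}B_1$. Their products with $B_2-\kappa B_1D_1$ and $C_2-\kappa D_2C_1$ are $G_{vu}(\lambda)$ and $G_{yw}(\lambda)$, respectively. These functions have finitely many zeros, so only finitely many $\kappa$ violate \eqref{eq:hautus}.
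\end{proof}

\begin{rem}
The Nyquist value $k_N$ is defined by the first equation alone, so $k_S\ge k_N$. Under the hypotheses of the corollary, linear periodic feedback therefore removes the whole gap between a multiplier bound and the Nyquist value.
\end{rem}

\section{Examples}\label{sec:ex}

In this section $\alpha=0$ and the sector is $[0,k]$.

\subsection{Comparison with time-invariant controllers}

The first two continuous-time examples of~\cite{Carrasco} are
\[
G(s)=\pm\frac{s^2-0.2s-0.1}{s^3+2s^2+s+1}.
\]
Let $y=v=G(w+u)$, with a minimal realization. Then $G_{vu}=G_{yw}=G$ and $\mc F$ is empty, so $k_S=\infty$.

An LTI controller which stabilizes the gain $0$ produces a transfer function $H=G+G^2H_0$ from $w$ to $v$, with $H_0$ stable. At the zero $\lambda_0=0.1+\sqrt{0.11}$ we have $H(\lambda_0)=0$ and $H'(\lambda_0)=G'(\lambda_0)$. Suppose it stabilizes all constant gains in $[0,k]$. Then $1+kH$ omits $(-\infty,0]$ in the open right half-plane, so its square root has positive real part there. As in~\cite{KT}, the Schwarz--Pick lemma gives
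\[
k\le\frac{2}{\lambda_0|G'(\lambda_0)|}<13.17 .
\]
This bound applies to every LTI design, whatever multiplier is used to certify it. Table~\ref{t:1} collects the values.

\begin{table}[t]
\centering
\caption{Supremal sector for two plants from~\cite{Carrasco}}\label{t:1}
\begin{tabular}{|l|c|c|}
\hline
 & Ex.~1 & Ex.~2\\ \hline\hline
Nyquist value (no controller) & 4.5894 & 1.0894\\ \hline
Any LTI controller & $<13.17$ & $<13.17$\\ \hline
Linear periodic controllers & $\infty$ & $\infty$\\ \hline
\end{tabular}
\end{table}

\subsection{The role of the hypotheses}

\paragraph{Invertibility}
Take a counterexample to the Kalman conjecture~\cite{Barabanov,Bernat}, and set $B_2=0$, $D_1=0$ and $y=w$. All the linear plants are stable, yet no controller has any effect. So Theorem~\ref{thm:AK} fails without Assumption~\ref{as:1}.

\paragraph{Nonresonance}
Let $A$ have order nine and simple eigenvalues $0,\pm j,\dots,\pm4j$. Let $x^*$ be a solution of $\dot x=Ax$ which contains every mode. Put $a(t)=\cos t+\sin2t$, and choose $C_1,C_2$ so that $C_1x^*=a$ and $C_2x^*=a+a^2/4$. Consider
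\[
\dot x=Ax+u,\qquad v=C_1x,\qquad y=C_2x+w .
\]
Assumption~\ref{as:1} holds, and
\[
a^2=1+\sin t+\tfrac12\cos2t+\sin3t-\tfrac12\cos4t .
\]
For every real $\kappa$, the signal $(C_2-\kappa C_1)x^*$ therefore contains all the frequencies $0,\dots,4$. So every linear plant is controllable and observable. However, $\phi(v)=v+v^2/4$ on $[-2,2]$ extends to a nonlinearity with slope in $[0,2]$, for which $x^*$ is a free trajectory with $y=0$. Thus (D) fails, and the condition on $\mc F$ cannot be omitted from Theorem~\ref{thm:AK}. Theorem~\ref{thm:main} still covers this case.

\paragraph{Continuous time}
Consider $x_{t+1}=-\phi(x_t)+u_t$ with $y_t=x_t$, under any causal linear controller started at rest. If $\phi(x)=\kappa x$ and $x_0=1$, then $(-1)^tx_t$ is a monic polynomial of degree $t$ in $\kappa$. Chebyshev's extremal theorem gives $\max_{0\le\kappa\le k}|x_t|\ge2(k/4)^t$ for $t\ge1$. Absolute stabilization by a linear controller is therefore impossible for $k\ge4$, although each $\phi$ is stabilized by $u_t=\phi(y_t)$. Related limits for nonlinear controllers are due to Xie and Guo~\cite{XieGuo}. This is consistent with Corollary~\ref{cor:digital}, where the sampling time is chosen after the sector.

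\section{Conclusions}

For continuous-time Lur'e systems satisfying Assumption~\ref{as:1}, we have characterized absolute stabilizability by output feedback for every admissible class of nonlinearities. Neither nonlinear control nor knowledge of the nonlinearity improves the worst-case decay rate achievable with one linear periodic controller. For the classical sector and slope classes, and in the absence of resonant zeros, the constant gains decide the problem.

These are existence results. The proofs use compactness and give no bound on the order, gain or bandwidth of the controller, and transients may be large. Multiplier searches such as those of~\cite{Carrasco} remain the practical way to certify a given time-invariant loop. It is open how the achievable sector depends on the sampling time and the controller order, and whether Assumption~\ref{as:1} can be weakened when there are several nonlinearities.

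\end{document}
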